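\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Exsp}{\mathrm{Ex_{sp}}}
\newcommand{\x}{\mathbf{x}}

\title{A short proof of a conjecture on spectral extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

\begin{abstract}
Let $\Ex(n,F)$ and $\Exsp(n,F)$ consist of the $n$-vertex $F$-free graphs of largest size and of largest spectral radius, respectively, and let $T_{n,r}$ be the $r$-partite Tur\'an graph, where $r\ge2$. Settling a conjecture of Cioab\u{a}, Desai and Tait, Wang, Kang and Xue proved that $\Exsp(n,F)\subseteq\Ex(n,F)$ for all large $n$ whenever the graphs in $\Ex(n,F)$ have $e(T_{n,r})+O(1)$ edges. We give a short, self-contained proof of their theorem. It uses no stability theorem, no regularity lemma and not even the Erd\H{o}s--Stone theorem. Apart from counting, it needs only the Rayleigh principle and the existence of a nonnegative eigenvector for the spectral radius.
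\end{abstract}

{\bf Key words:} Spectral radius; Tur\'an number; Spectral extremal graph; Minimum degree.

\section{Introduction}

A graph is {\sl $F$-free} if none of its subgraphs is isomorphic to $F$. The {\sl Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and $\Ex(n,F)$ is the set of graphs attaining it. The {\sl Tur\'an graph} $T_{n,r}$ is the complete $r$-partite graph of order $n$ in which any two parts differ in size by at most one. Tur\'an \cite{Turan} proved that $\Ex(n,K_{r+1})=\{T_{n,r}\}$, and by the theorem of Erd\H{o}s, Stone and Simonovits \cite{ES46,ES66} we have $\ex(n,F)=e(T_{n,r})+o(n^2)$ for every $F$ of chromatic number $r+1$.

The spectral Tur\'an problem, put forward by Nikiforov \cite{Nik10}, asks instead for the set $\Exsp(n,F)$ of $F$-free graphs of order $n$ with the largest spectral radius. For large $n$, such graphs were shown to lie in $\Ex(n,F)$ when $F$ is a clique \cite{Nik07}, a friendship graph \cite{CFTZ}, a union of odd cycles sharing one vertex \cite{LP}, or a union of equal cliques sharing one vertex \cite{DKLNTW}. These cases are instances of the following conjecture.

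\begin{conjecture}[Cioab\u{a}, Desai and Tait \cite{CDT}]\label{conj}
If the members of $\Ex(n,F)$ arise from Tur\'an graphs by adding $O(1)$ edges, then $\Exsp(n,F)\subseteq\Ex(n,F)$ for all large $n$.
\end{conjecture}

Wang, Kang and Xue \cite{WKX} proved Conjecture \ref{conj}. The journal version of their paper has the following stronger statement, which assumes only the value of the Tur\'an number.

\begin{theorem}[Wang, Kang and Xue \cite{WKX}]\label{main}
Let $r\ge2$, and let $F$ be a graph with $\ex(n,F)=e(T_{n,r})+O(1)$. Then, for all sufficiently large $n$,
\[
\Exsp(n,F)\subseteq\Ex(n,F).
\]
\end{theorem}

Their proof begins with Nikiforov's spectral stability theorem \cite{Nik09}. It then removes several kinds of exceptional vertices, modifies the graph three times to exploit its maximality, and compares complete multipartite graphs to balance the parts. Fang, Tait and Zhai \cite{FTZ} extended the theorem to finite families whose Tur\'an number exceeds $e(T_{n,r})$ by less than $\lfloor n/2r\rfloor$, and Byrne \cite{Byrne} found the best coefficient of $n$ for $r\ge3$. These extensions also rest on stability. Chen, Jin, Zhang and Zhang \cite{CJZZ} proved a signless Laplacian analogue for $r\ge3$ by the regularity method.

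In this paper we give an elementary proof of Theorem \ref{main}. An induction on $n$ lets us assume that the minimum degree is within a constant of that of $T_{n,r}$. Under this assumption a pigeonhole argument takes the place of stability, and a single identity for $n\lambda(G)-2e(G)$ finishes the proof. No hierarchy of small constants, no switching of edges and no separate balancing step is needed.

Several ingredients come from earlier work. Passing to large minimum degree by deleting a vertex with a small eigenvector entry is a method of Nikiforov \cite{Nik08}, developed by Keevash, Lenz and Mubayi \cite{KLM}, and our induction is in the spirit of Simonovits' progressive induction \cite{Sim}. Following the excess over $e(T_{m,r})$ one vertex at a time goes back to Dirac \cite{Dirac}. The aims of finding a partition with boundedly many inner edges and eigenvector entries $1+O(1/n)$ are taken from \cite{WKX}, as is the argument for inequality \eqref{excess} below. A result like Lemma \ref{partition}, under a weaker degree condition, is proved in \cite{CJZZ} using regularity and stability. All the lemmas we need are proved here.

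\section{Notation and Preliminaries}

Graphs are finite and simple. We write $N(v)$ and $d(v)$ for the neighborhood and degree of a vertex $v$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree of $G$. For $X\subseteq V(G)$, put $d_X(v)=|N(v)\cap X|$, and let $e(X)$ be the size of the induced subgraph $G[X]$.

Throughout, $p=1-\frac1r$ and $t(n)=e(T_{n,r})$. If $K$ is a complete $r$-partite graph of order $n$ with parts of sizes $\frac nr+s_1,\dots,\frac nr+s_r$, then
\begin{equation}\label{sizeK}
2e(K)=pn^2-\sum_{i=1}^r s_i^2 .
\end{equation}
For $K=T_{n,r}$ the sum is $j(r-j)/r$, where $j$ is the remainder of $n$ modulo $r$. Hence $2t(n)\ge pn^2-\frac r4$. Adding vertices to a Tur\'an graph gives
\begin{align}
t(m+1)-t(m)&=m-\lfloor m/r\rfloor=\lceil pm\rceil, \label{one}\\
t(m+j)-t(m)&=t(j)+pmj\qquad\text{if } r\mid m. \label{many}
\end{align}

The {\sl spectral radius} $\lambda=\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. Whether or not $G$ is connected, it has a nonnegative eigenvector $\x$, so that
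\begin{equation}\label{eigen}
\lambda x_v=\sum_{u\in N(v)}x_u\qquad\text{for all } v\in V(G).
\end{equation}
The Rayleigh principle states that $\mathbf{y}^{\mathrm T}A(G)\mathbf{y}\le\lambda\|\mathbf{y}\|^2$ for every real vector $\mathbf{y}$. For $G$ of order $n$, this and \eqref{eigen} give $2e(G)/n\le\lambda\le\Delta(G)$.

In the next two lemmas, $G$ has order $n$ and $\x$ is any eigenvector for $\lambda=\lambda(G)$.

\begin{lemma}[cf.\ Nikiforov \cite{Nik08}]\label{delete}
If $v\in V(G)$ and $\lambda(G-v)\le\lambda-h$, then $h\|\x\|^2\le(\lambda+h)x_v^2$.
\end{lemma}

\begin{proof}
Apply the Rayleigh principle in $G-v$ to the restriction of $\x$. By \eqref{eigen}, it reads
$\lambda\|\x\|^2-2\lambda x_v^2\le(\lambda-h)(\|\x\|^2-x_v^2)$, which rearranges to the assertion.
\end{proof}

\begin{lemma}\label{identity}
$\displaystyle n\lambda-2e(G)=\sum_{v\in V(G)}(x_v-1)(d(v)-\lambda)$.
\end{lemma}

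\begin{proof}
Summing \eqref{eigen} over all vertices gives $\sum_v x_v(d(v)-\lambda)=0$. Now subtract the equality $\sum_v(d(v)-\lambda)=2e(G)-n\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $r$ and $F$ as in the theorem, and let
\[
a=\liminf_{n\to\infty}\big(\ex(n,F)-t(n)\big).
\]
Then $a$ is an integer, and $\ex(n,F)\ge t(n)+a$ for all large $n$, with equality infinitely often. Let $\rho_n$ be the largest spectral radius of an $F$-free graph of order $n$. For large $n$ we have
\begin{equation}\label{lower}
n\rho_n\ \ge\ 2\,\ex(n,F)\ \ge\ pn^2+2a-\frac r4 .
\end{equation}
From now on $n$ is sufficiently large. The threshold for $n$ and all implicit constants depend only on $r$ and $F$, and in Lemma \ref{partition} also on $C$. Call $n$ {\sl good} if
\[
\rho_n-\rho_{n-1}\ge p-\frac rn .
\]

The proof runs as follows. We first describe the $F$-free graphs of minimum degree $pn-O(1)$. Next we show that the description applies to every $G\in\Exsp(n,F)$ when $n$ is good. We then evaluate $n\lambda(G)-2e(G)$ and deduce that $G\in\Ex(n,F)$. Finally, the same evaluation shows that $n+1$ is good, and the theorem follows by induction.

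\begin{lemma}\label{partition}
Let $C\ge0$ be a constant, and let $G$ be an $F$-free graph of order $n$ with $\delta(G)\ge pn-C$. Then $V(G)$ has a partition $V_1\cup\dots\cup V_r$ with $|V_i|=\frac nr+O(1)$ and $e(V_i)=O(1)$ for every $i$.
\end{lemma}

\begin{proof}
Fix an integer $M\ge2r(|a|+1)$ with $\ex(M,F)=t(M)+a$. Any $M$ vertices of $G$ span at most $t(M)+a$ edges, and this is the only way in which we use that $G$ is $F$-free.

\medskip
\noindent{\bf Claim 1.} There is a set $W$ of $n-O(1)$ vertices such that $G[W]$ is $K_{r+1}$-free.

\begin{proof}
For $0\le m\le M$, let $b_m=\max\{e(X)-t(m): X\subseteq V(G),\ |X|=m\}$. Every set $X$ of $m\le M$ vertices satisfies
\begin{equation}\label{average}
\sum_{v\notin X}d_X(v)=\sum_{u\in X}d(u)-2e(X)\ge pmn-O(1).
\end{equation}
So some $v\notin X$ has $d_X(v)>pm-\frac1r$, and then $d_X(v)\ge\lceil pm\rceil$ because $pm$ is a multiple of $\frac1r$. Adding this vertex to $X$ and using \eqref{one}, we obtain
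\[
0=b_0\le b_1\le\dots\le b_M\le a .
\]
The $|a|+2$ integers $b_0,b_{2r},b_{4r},\dots,b_{2r(|a|+1)}$ cannot all be distinct. Hence $b_m=b_{m+1}=\dots=b_{m+2r}$ for some multiple $m$ of $r$ with $m+2r\le M$.

Let $X$ attain $b_m$, and let $Y$ be any set of at most $2r$ vertices outside $X$. Then $e(X\cup Y)\le t(m+|Y|)+b_m$ and $e(X)=t(m)+b_m$. Subtracting and using \eqref{many} gives
\begin{equation}\label{plateau}
e(Y)+\sum_{v\in Y}d_X(v)\le t(|Y|)+pm|Y| .
\end{equation}
The case $|Y|=1$ says that $d_X(v)\le pm$ for every $v\notin X$. Since $pm$ is an integer, \eqref{average} now shows that $W=\{v\notin X: d_X(v)=pm\}$ has $n-O(1)$ elements. For $Y\subseteq W$ with $|Y|=r+1$, inequality \eqref{plateau} becomes $e(Y)\le t(r+1)<\binom{r+1}2$.
\end{proof}

\noindent{\bf Claim 2.} There are disjoint independent sets $W_1,\dots,W_r$, each of size $\frac nr+O(1)$.

\begin{proof}
Every vertex has at most $\frac nr+C$ non-neighbors, counting itself. So any set of at most $r-1$ vertices has at least $\frac nr-O(1)$ common neighbors in $W$. In particular, we can greedily choose a clique $\{u_1,\dots,u_r\}\subseteq W$. Let $W_i$ be the set of vertices of $W$ adjacent to all $u_j$ with $j\ne i$. An edge inside $W_i$, or a vertex in two of these sets, would create a $K_{r+1}$ in $G[W]$. Thus the sets are independent and disjoint. As each has size at least $\frac nr-O(1)$, each has size $\frac nr+O(1)$.
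\end{proof}

It remains to place the $O(1)$ vertices outside $W_1\cup\dots\cup W_r$. By Claim 2 and the degree condition, there is a constant $k\ge1$ such that, for every $i$, each vertex of $W_i$ has at most $k$ non-neighbors outside $W_i$. Suppose that a remaining vertex $v$ has at least $kM$ neighbors in every $W_i$. Choose $M-1$ distinct neighbors of $v$ one at a time, from $W_1,\dots,W_r$ in cyclic order, each adjacent to all those already chosen from the other sets. This is possible because each earlier choice rules out at most $k$ candidates. The chosen vertices span $T_{M-1,r}$, so by \eqref{one} they span, together with $v$,
\[
t(M-1)+M-1=t(M)+\Big\lfloor\frac{M-1}r\Big\rfloor>t(M)+a
\]
edges, a contradiction. Hence every remaining vertex has fewer than $kM$ neighbors in some $W_i$. Adding it to such a set gives the required partition.
\end{proof}

In the next three lemmas, $n$ is large and good, $G\in\Exsp(n,F)$, and $\lambda=\lambda(G)=\rho_n$.

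\begin{lemma}\label{flat}
All degrees of $G$ are $pn+O(1)$, and $\lambda=pn+O(1)$. Moreover, $\lambda$ has an eigenvector $\x$ with $\sum_v x_v=n$ and $x_v=1+O(1/n)$ for every $v$.
\end{lemma}

\begin{proof}
Let $\x$ be a nonnegative eigenvector for $\lambda$, and put $h=p-\frac rn>0$. Since $n$ is good, $\lambda(G-v)\le\rho_{n-1}\le\lambda-h$ for every $v$. By Lemma \ref{delete}, all entries of $\x$ are positive. Scale $\x$ so that its least entry is $1$. The same lemma, together with $\lambda<n$, gives
\[
\|\x\|^2\le1+\frac\lambda h=\frac\lambda p+O(1).
\]
Put $\sigma=\sum_v(x_v-1)$. As $x_v-1\le\frac12(x_v^2-1)$, we have
\begin{equation}\label{sigma}
\sigma\le\frac{\|\x\|^2-n}2\le\frac{\lambda-pn}{2p}+O(1)\le\lambda-pn+O(1),
\end{equation}
where the last step uses $2p\ge1$ and the bound $\lambda-pn\ge-O(1)$ from \eqref{lower}. Since all entries are at least $1$, equation \eqref{eigen} gives
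\begin{equation}\label{sandwich}
d(v)\le\lambda x_v\le d(v)+\sigma\qquad\text{for every } v.
\end{equation}
Therefore $\delta(G)\ge\lambda-\sigma\ge pn-O(1)$, and Lemma \ref{partition} applies. Each $v\in V_i$ has degree at most $n-|V_i|+e(V_i)=pn+O(1)$. So all degrees, and hence $\lambda$, are $pn+O(1)$. Now \eqref{sigma} gives $\sigma=O(1)$, and \eqref{sandwich} gives $x_v=1+O(1/n)$. Finally, multiply $\x$ by $n/(n+\sigma)$.
\end{proof}

Keep this vector $\x$ and the partition $V_1\cup\dots\cup V_r$ from Lemma \ref{partition}. Let $K$ be the complete $r$-partite graph with these parts. Write $|V_i|=\frac nr+s_i$ and $Q=\sum_i s_i^2$, so that $Q=O(1)$ and $2e(K)=pn^2-Q$ by \eqref{sizeK}. Let $B$ be the set of vertices lying in a pair that is an edge of exactly one of $G$ and $K$.

\begin{lemma}\label{close}
We have $|B|=O(1)$, $\lambda=pn+O(1/n)$ and
\begin{equation}\label{excess}
e(G)\le e(K)+a .
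\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{identity} and \ref{flat} give $n\lambda-2e(G)=O(1)$, so $e(G)\ge e(K)-O(1)$ by \eqref{lower}. Only $O(1)$ edges of $G$ lie outside $K$, and therefore only $O(1)$ edges of $K$ are missing from $G$. It follows that $|B|=O(1)$ and $n\lambda=2e(K)+O(1)=pn^2+O(1)$.

Choose a constant $m$ with $\ex(m,F)=t(m)+a$ and $\lfloor m/r\rfloor\ge|B|$. Extend $B$ to a set $S$ of $m$ vertices with $K[S]\cong T_{m,r}$. Since $S$ contains every pair on which $G$ and $K$ differ, $e(G)-e(K)=e(S)-t(m)\le a$.
\end{proof}

\begin{lemma}\label{gap}
$\displaystyle n\lambda-2e(G)=\frac Qr+O(1/n)$.
\end{lemma}

\begin{proof}
Let $v\in V_i\setminus B$. Then $N(v)=V(G)\setminus V_i$, so $\lambda x_v=n-\sum_{u\in V_i}x_u$. Hence $\x$ is constant on $V_i\setminus B$. Its $O(1)$ entries on $V_i\cap B$ differ from this constant by $O(1/n)$, so
\[
(\lambda+|V_i|)\,x_v=n+O(1/n).
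\]
By Lemma \ref{close}, $\lambda+|V_i|=n+s_i+O(1/n)$. Consequently,
\[
x_v-1=-\frac{s_i}n+O(1/n^2)\qquad\text{and}\qquad d(v)-\lambda=n-|V_i|-\lambda=-s_i+O(1/n).
\]
Thus the $\frac nr+O(1)$ vertices of $V_i\setminus B$ contribute $s_i^2/r+O(1/n)$ to the sum in Lemma \ref{identity}. The vertices of $B$ contribute $O(1/n)$ in total, by Lemma \ref{flat}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $n$ be large and good, let $G\in\Exsp(n,F)$, and put $D=\ex(n,F)-e(G)$, a nonnegative integer. By \eqref{excess} and \eqref{lower},
\[
Q=pn^2-2e(K)\le pn^2+2a-2e(G)\le2D+\frac r4 .
\]
Combining this with \eqref{lower}, Lemma \ref{gap} and $r\ge2$, we get
\[
2D\le n\rho_n-2e(G)=\frac Qr+O(1/n)\le D+\frac14+O(1/n).
\]
Hence $D=0$, that is, $G\in\Ex(n,F)$.

It remains to show that every large $n$ is good. If $n$ is large and good, then Lemma \ref{gap} and \eqref{excess} give
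\[
n\rho_n\le pn^2-Q+2a+\frac Qr+O(1/n)\le pn^2+2a+1 .
\]
Applying \eqref{lower} to $n+1$, and noting that $1+\frac r4<r$, we obtain
\[
\rho_{n+1}-\rho_n\ge p+\frac{2a-r/4}{n+1}-\frac{2a+1}n
=p-\frac{1+r/4}{n+1}-\frac{2a+1}{n(n+1)}\ge p-\frac r{n+1}.
\]
So there is an $n_0$ such that $n+1$ is good whenever $n\ge n_0$ is good. Finally, some integer greater than $n_0$ is good. Otherwise
\[
\rho_n-pn\le\rho_{n_0}-pn_0-\sum_{j=n_0+1}^n\frac rj\longrightarrow-\infty\qquad(n\to\infty),
\]
contrary to \eqref{lower}. By induction every sufficiently large $n$ is good, and the theorem follows. \qed

\end{document}
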